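\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Infinitesimal Cherednik algebras over a commutative ring]{Center of infinitesimal Cherednik algebras of $\gl_n$ over a commutative ring}
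\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(n,R)$, with $R$ a commutative ring, such that $\Gr\Z(H_c)=\Z(\Gr H_c)$ for every infinitesimal Cherednik algebra $H_c$ of $\gl_n$ over $R$, and we give generators of the center. The equality holds over every ring when $n\geq4$, and over every field when $n\geq 2$. It can fail for $\gl_3$ over $\ZZ/4$. As a consequence, for $n\geq2$ Tikaradze's conjecture on the center and the Azumaya locus holds in every positive characteristic and for every parameter.
\end{abstract}
\maketitle

\section{Introduction}

Infinitesimal Cherednik algebras were defined by Etingof, Gan and Ginzburg \cite{EGG} over the complex numbers. Their definition makes sense over any commutative ring $R\neq0$, and we begin by stating it in this generality.

\medbreak

We write $\g=\gl_n(R)$, with the usual basis $e_{ij}$, and $\Z(A)$ for the center of an algebra $A$. Let $V=R^n$ have the standard basis $y_i$, and let $x_i\in V^*$ be the dual basis. Given a $\g$-invariant pairing $c:V\times V^*\to\U\g$, let $H_c$ be the algebra obtained from $\U\g\ltimes T(V\oplus V^*)$ by imposing
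$$[y_i,x_j]=c(y_i,x_j),\qquad [y_i,y_j]=[x_i,x_j]=0.$$
Thus $H=H_0$ is the enveloping algebra of $L=\g\ltimes(V\oplus V^*)$. We filter $H_c$ by the degree in the $x_i$ and $y_i$. One calls $H_c$ an infinitesimal Cherednik algebra when the natural surjection $H\to\Gr H_c$ is bijective (the PBW property).

\medbreak

Over a field of characteristic $0$, the center of $H$ is a polynomial algebra on $n$ elements $t_1,\dots,t_n$ of degree $2$, by work of Panyushev \cite{P} and Ra\"is. Tikaradze \cite[Theorem 1.1]{T1} proved that these elements lift to the center of $H_c$, so that
\begin{equation}\label{main}
\Gr\Z(H_c)=\Z(\Gr H_c).
\end{equation}
Ding and Tsymbaliuk \cite{DT} computed the lift of $t_1$ and the center of the Poisson analog of $H_c$. Losev and Tsymbaliuk \cite{LT} explained these results by identifying universal versions of $H_c$ over $\mathbb C$ with finite $W$-algebras.

In characteristic $p\gg0$, Conjecture 4.1 of \cite{T1} predicts \eqref{main} together with the equality of the smooth and Azumaya loci of the center. It was proved in \cite{T2} by reduction from characteristic $0$, for the parameters of \cite{EGG} and for $p$ large in terms of $n$ and the degree of $c$. Shu and Zeng proved the analogous statements for modular finite $W$-algebras, for $p\gg0$ in \cite{SZ1} and under the standard hypotheses in \cite{SZ2}. Over $\ZZ/p^s$, centers of rings of differential operators, of more general quantizations, and of generalized Weyl algebras are studied in \cite{SV}, \cite{T3} and \cite{MT}.

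Our main result says exactly when \eqref{main} holds for all parameters.

\begin{theorem}\label{A}
The equality \eqref{main} holds for every infinitesimal Cherednik algebra of $\gl_n$ over $R$ if and only if one of the following is true:
\begin{enumerate}
\item[(i)] $n\geq4$;
\item[(ii)] $n=3$, and $R$ has no element of additive order $4$;
\item[(iii)] $n=2$, and $R$ has no element of additive order $p^2$ for any prime $p$;
\item[(iv)] $n=1$, and $R$ is a $\mathbb Q$-algebra.
\end{enumerate}
\end{theorem}

For $n\geq2$ this covers all reduced rings, in particular $\ZZ$ and all fields. To describe the center, call an ordered monomial in the elements $e_{ij}^p-\delta_{ij}e_{ij}$, $x_i^p$, $y_i^p$ a \emph{$p$-monomial}. Integral versions of the $t_m$ are defined in Section 2.

\begin{theorem}\label{B}
Let $H_c$ be an infinitesimal Cherednik algebra satisfying \eqref{main}. Then there are $c_1,\dots,c_n\in\Z(\U\g)$ such that the elements $\eta_m=t_m-c_m$ are central and algebraically independent over $R$. As an $R[\eta_1,\dots,\eta_n]$-module, $\Z(H_c)$ is generated by $1$ and the elements
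$$r\,z^{p^{s-1}}\qquad(p\text{ prime},\ s\geq1,\ r\in R,\ p^sr=0,\ z\text{ a $p$-monomial}).$$
In particular, $\Z(H_c)=R[\eta_1,\dots,\eta_n]$ if $R$ is torsion-free over $\ZZ$. If $pR=0$, then the $p$-monomials span a central subalgebra $Z_0$, and $\Z(H_c)$ is a free $Z_0$-module with basis $\eta_1^{\alpha_1}\cdots\eta_n^{\alpha_n}$, $0\leq\alpha_i<p$.
\end{theorem}

This lets us decide the conjecture of \cite{T1} with no restriction on $p$ or $c$.

\begin{theorem}\label{C}
Let $H_c$ be an infinitesimal Cherednik algebra over an algebraically closed field $k$ of characteristic $p>0$.
\begin{enumerate}
\item[(a)] If $n\geq2$, then \eqref{main} holds, the PI-degree of $H_c$ is $p^{n(n+1)/2}$, and the smooth and Azumaya loci of $\Z(H_c)$ are equal.
\item[(b)] If $n=1$, write $h=e_{11}$, $[x_1,y_1]=C(h)$ and $T=\sum_{a\in\FF_p}C(h+a)$. Then \eqref{main} holds if and only if $T=0$, and the two loci are equal if and only if $T\in k$.
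\end{enumerate}
\end{theorem}

As in \cite{T1}, we first compute the center of $H$ and then lift it. The lifting in \cite{T1} rests on the fact that the outer derivations of $\U(\g\ltimes V)$ form a line, which is false in characteristic $p$. We show instead that the obstructions are de Rham classes of solutions of the Euler--Poisson--Darboux equations. We fit such a class into a polynomial of degree less than $n$, and prove that it vanishes by counting roots. Section 4 gives counterexamples in all the remaining cases. Section 5 proves Theorem \ref{C} and classifies the parameters $c$ in characteristic $p$.

\section{Center of $\U(\g\ltimes(V\oplus V^*))$}

We regard $y=(y_i)$ as a row and $x=(x_i)$ as a column, and we denote the matrix units by $I_{ij}$. Let $D:\U\g\to\Mat_n(\U\g)$ be the homomorphism with $D(e_{ij})=e_{ij}\Id+I_{ij}$, and put $\pa u=D(u)-u\Id=(\pa_{ij}u)$. The $\pa_{ij}$ are the quantum partial derivatives of Gurevich, Pyatov and Saponov \cite{GPS}. Checking on generators gives $uy=yD(u)$ and $xu=D(u)x$ in $H_c$. Hence
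\begin{equation}\label{leib}
[u,y]=y\,\pa u,\qquad [x,u]=(\pa u)x,\qquad \pa(uv)=(\pa u)v+u\,\pa v+\pa u\,\pa v .
\end{equation}
A matrix $N$ over $\U\g$, or over $\Sym\g$, is \emph{invariant} if applying $\ad e_{ij}$ to its entries gives $NI_{ij}-I_{ij}N$ for all $i,j$. Over $\U\g$ this means that $N$ commutes with $D(\U\g)$. Two examples are the matrices $E$ and $C$ with
$$E_{ij}=e_{ji},\qquad C_{ij}=-c(y_j,x_i)=[x_i,y_j].$$

Write $P=\Sym\g=R[a_{ij}]$, where $a_{ij}$ corresponds to $e_{ij}$, and let $X$ be the matrix with $X_{ij}=a_{ji}$. On $P$ we let $\pa_{ij}$ mean $\pa/\pa a_{ij}$, so that $d\Phi=\tr(\pa\Phi\,dX)$. The usual symmetrization is not defined over $R$. We use the special symmetrization of Olshanski \cite{O}, whose inverse is the following map.

\begin{lemma}\label{kappa}
There is an isomorphism of $\g$-modules $\kappa:\U\g\to P$ which preserves leading terms and commutes with all $\pa_{ij}$.
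\end{lemma}
\begin{proof}
The operators $\rho(e_{ij})=\sum_k a_{ik}(\delta_{jk}+\pa_{jk})$ define a representation of $\g$ on $P$, and $\rho$ is equivariant for the adjoint action. Put $\kappa(u)=\rho(u)1$. This map is equivariant and preserves leading terms, so it is bijective. By \eqref{leib},
$$\pa_{kl}(e_{ij}u)=e_{ij}\pa_{kl}u+\delta_{ki}(\delta_{jl}+\pa_{jl})u,$$
while $[\pa_{kl},\rho(e_{ij})]=\delta_{ki}(\delta_{jl}+\pa_{jl})$ on $P$. Induction on the degree now gives $\kappa\pa_{kl}=\pa_{kl}\kappa$.
\end{proof}

For $m\geq1$ put $Q_m=\tr\Lambda^mX$, and
$$\beta_m=\kappa^{-1}(Q_m)\in\Z(\U\g),\qquad B_m=\pa\beta_m,\qquad t_m=yB_mx=\sum_i[\beta_m,y_i]x_i .$$
Apart from the choice of symmetrization, these are the elements used in \cite{T1}, and part (b) below follows the computation there.

\begin{lemma}\label{tm}
{\rm(a)} We have $B_1=\Id$ and $B_{m+1}=\beta_m-(E+m-1)B_m$. The matrices $B_m$ and $E$ are invariant and commute with every invariant matrix.

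{\rm(b)} In $H_c$, the element $t_m$ commutes with $\g$, and
$$[t_m,y]=yB_mC,\qquad [x,t_m]=B_mCx.$$
In particular, $t_m$ is central in $H$.
\end{lemma}
\begin{proof}
Since $Q_m$ is a sum of minors, $\pa_{il}\pa_{jk}Q_m$ is alternating in $i,j$ and in $k,l$. Therefore
$$\kappa(EB_m)_{ik}=\sum_j a_{ji}\pa_{jk}Q_m+\sum_{j,l}a_{jl}\pa_{il}\pa_{jk}Q_m=(X\pa Q_m)_{ik}-(m-1)\pa_{ik}Q_m.$$
The recursion now follows from the classical identity $\pa Q_{m+1}=Q_m-X\pa Q_m$. As $\beta_m$ is central, $B_m=D(\beta_m)-\beta_m$ is invariant and commutes with invariant matrices. So does $E=\beta_1-B_2$.

For (b), we have $ut_m=yD(u)B_mx=yB_mD(u)x=t_mu$ for $u\in\U\g$. By the alternating property, $[(yB_m)_i,y_k]=\sum_{j,l}y_jy_l\,\pa_{lk}\pa_{ji}\beta_m=0$. Hence $[t_m,y]=yB_mC$. In the same way the entries of $B_mx$ commute with $V^*$, so $[x,t_m]=CB_mx=B_mCx$.
\end{proof}

Let $S=\Sym L=R[X,y,x]$, with its usual Poisson bracket. The leading term of $t_m$ for the standard filtration of $\U L$ is $\tau_m=y(\pa Q_m)x\in S^L$. Let $\Delta$ be the determinant with rows $y,yX,\dots,yX^{n-1}$, and $\Delta^*$ the determinant with columns $x,Xx,\dots,X^{n-1}x$; this pair is also used in \cite{T2}. Each of them takes the value $\pm1$ at an integer point, so neither is a zero divisor. The $\tau_m$ are linear forms in $x$ with determinant $\pm\Delta$. Thus
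\begin{equation}\label{coord}
S[\Delta^{-1}]=R[X,y,\Delta^{-1}][\tau_1,\dots,\tau_n]
\end{equation}
is a polynomial ring in the $\tau_m$. Part (a) of the next lemma goes back to Ra\"is \cite{R}.

\begin{lemma}\label{frob}
Let $R$ be a field.

{\rm(a)} If $\xi=(X,y)\in(\g\ltimes V)^*$ and $\Delta(\xi)\neq0$, then the form $\xi([\ ,\ ])$ on $\g\ltimes V$ is nondegenerate.

{\rm(b)} The polynomials $\Delta$ and $\Delta^*$ are coprime.
\end{lemma}
\begin{proof}
An element $(b,v)$ of the radical satisfies $yb=0$ and $[X,b]=vy$. Then $yX^iv=\tr(X^i[X,b])=0$ for all $i$, so $v=0$. It follows that $yX^ib=ybX^i=0$ for all $i$, so $b=0$.

A nonconstant common factor of $\Delta$ and $\Delta^*$ would depend on $X$ only. Over the algebraic closure it would define a hypersurface of matrices with no cyclic vector. But the nonregular matrices have codimension at least $2$.
\end{proof}

\begin{prop}\label{poisson}
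The $R[\tau_1,\dots,\tau_n]$-module $S^L$ is generated by $1$ and the elements $rM^{p^s}$, where $M$ is a monomial, $p$ is prime and $p^sr=0$. If $pR=0$, then $S^L$ is free over $R[a_{ij}^p,y_i^p,x_i^p]$ with basis $\tau^\alpha$, $0\leq\alpha_i<p$.
\end{prop}
\begin{proof}
The listed elements are invariant. In each degree, $S^L$ is the kernel over $R$ of an integer matrix. By the Smith normal form, it is spanned by elements $r\Phi$, where $\Phi$ has integer coefficients and either is invariant over $\ZZ$, or is invariant modulo a prime power $q=p^s$ with $qr=0$. So we may assume that $R=\ZZ$ or $R=\ZZ/q$.

Let $\Phi\in S^L$, and use the coordinates \eqref{coord}. If $u,v$ run over the variables $a_{ij},y_i$, then $\sum_v\{u,v\}\,\pa\Phi/\pa v=0$. By Lemma \ref{frob}(a), $\det(\{u,v\})$ is nonzero modulo every prime, so it is not a zero divisor. Hence $\pa\Phi/\pa v=0$ for all $v$. For $R=\ZZ$ this gives $\Phi\in\ZZ[\tau]$.

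Let $R=\ZZ/q$. For large $N$, the element $\Delta^{qN}\Phi$ is a polynomial in $X,y,\tau$, and it is still killed by all $\pa/\pa v$. So in each of its monomials which survives modulo $p$, the exponents of the $v$ are divisible by $q$. Put $S_q=\FF_p[a_{ij}^q,y_i^q,x_i^q]$. We obtain
$$\Phi\bmod p=\sum_{0\leq\alpha_i<q}\phi_\alpha\tau^\alpha,\qquad \phi_\alpha\in S_q[\Delta^{-q}].$$
By \eqref{coord}, these $\tau^\alpha$ are linearly independent over the fraction field of $S_q$. Exchanging the roles of $V$ and $V^*$, we see that the same $\phi_\alpha$ lie in $S_q[(\Delta^*)^{-q}]$. So $\phi_\alpha\in S_q$ by Lemma \ref{frob}(b). After subtracting a combination of the elements $M^q\tau^\alpha$ from $\Phi$, we are left with $p\Phi'$, where $\Phi'$ is invariant modulo $q/p$. Induction on $s$ proves the first assertion. The case $q=p$ proves the second one over $\FF_p$, and we may then tensor with $R$.
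\end{proof}

To lift these invariants we use the observation behind the Witt vector construction of \cite{SV}.

\begin{lemma}\label{witt}
If an element $z$ of a ring $A$ is central modulo $pA$, then $z^{p^{s-1}}$ is central modulo $p^sA$.
\end{lemma}
\begin{proof}
If $[w,A]\subset p^sA$ with $s\geq1$, then $[w^p,a]=\sum_{i\geq1}\binom pi(\ad w)^i(a)w^{p-i}$ lies in $p^{s+1}A$.
\end{proof}

\begin{theorem}\label{undef}
The conclusions of Theorem \ref{B} hold for $H$, with $\eta_m=t_m$.
\end{theorem}
\begin{proof}
A $p$-monomial $z$ is central modulo $p$, because $\ad(a^p)=(\ad a)^p$ in characteristic $p$. So $rz^{p^{s-1}}t^\alpha$ is central when $p^sr=0$. The leading term of any central element, for the standard filtration of $\U L$, lies in $S^L$. By Proposition \ref{poisson}, it can be removed by subtracting an $R$-linear combination of the elements $t^\alpha$ and $rz^{p^{s-1}}t^\alpha$ of the same degree. Induction shows that these elements span the center. The independence statements follow from those for the leading terms.
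\end{proof}

\section{Center of $H_c$}

Call a matrix $C$ over $\U\g$ or $P$ \emph{admissible} if it is invariant and
\begin{equation}\label{jac}
\pa_{jl}C_{ik}=\pa_{jk}C_{il}=\pa_{il}C_{jk}\qquad\text{for all }i,j,k,l.
\end{equation}
A \emph{potential} of $C$ is an element $F$ with $\pa F=C$. Both notions are preserved by $\kappa$. The following is the Jacobi criterion of \cite{EGG}, over $R$.

\begin{lemma}\label{pbw}
The algebra $H_c$ has the PBW property if and only if its matrix $C$ is admissible.
\end{lemma}
\begin{proof}
The Jacobi identities for the triples $x_i,y_k,y_l$ and $x_i,x_j,y_k$ read $[C_{ik},y_l]=[C_{il},y_k]$ and $[x_j,C_{ik}]=[x_i,C_{jk}]$. If the PBW property holds, then \eqref{leib} turns them into \eqref{jac}.

Conversely, give the $e_{ij}$ weight $1$, and give the $x_i,y_i$ a common positive weight larger than the degree of $C$. Order words by weight and then lexicographically. The commutation relations form a reduction system whose ambiguities are the Jacobi identities for triples of generators. Those involving some $e_{ij}$ hold by invariance, and the others by \eqref{jac}. By the diamond lemma \cite[Theorem 1.2]{B}, the ordered monomials are a basis of $H_c$.
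\end{proof}

\begin{lemma}\label{lift}
Let $C$ be admissible. Then $t_m\in\Gr\Z(H_c)$ if and only if $B_mC$ has a potential $c_m$. In that case $c_m\in\Z(\U\g)$, and $t_m-c_m$ is central.
\end{lemma}
\begin{proof}
We first show that a potential of an invariant matrix is central. For a matrix $f$ over $P$, let $f'[B]=\sum B_{lj}\pa_{jl}f$ be its derivative when $X$ moves in the direction $B$. Invariance of $f$ says that
\begin{equation}\label{inv}
f'\bigl[[X,B]\bigr]=[f,B]
\end{equation}
for $B=I_{ij}$, and hence for every matrix $B$ over a commutative $P$-algebra. Taking $B=X$ gives $[f,X]=0$. If $f=\pa\Phi$, then $(\ad e_{ij})\Phi=\tr(f[X,I_{ij}])=0$, as claimed.

If $\pa c_m=B_mC$, then $t_m-c_m$ is central by \eqref{leib} and Lemma \ref{tm}(b). Conversely, suppose that $t_m$ has a central lift. The algebra $H_c$ is graded by $\deg y_i=1$, $\deg x_i=-1$, $\deg\g=0$. The degree $0$ component of the lift is central and has the form $t_m-c_m$ with $c_m\in\U\g$. Commuting it with $y$ gives $\pa c_m=B_mC$.
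\end{proof}

The key step is the following statement, which we prove at the end of this section.

\begin{prop}\label{key}
In the cases {\rm(i)--(iv)} of Theorem \ref{A}, every admissible matrix has a potential.
\end{prop}

This lifts $t_1$. To lift the other $t_m$, we apply it to other parameters.

\begin{lemma}\label{rec}
If every admissible matrix over $\U\g$ has a potential, then so does $B_mC$ for every admissible $C$ and every $m$.
\end{lemma}
\begin{proof}
Let $C=\pa F$, and put $C^+=EC+F\Id=CE+F\Id$. This matrix is invariant, since $F$ is central. Applying \eqref{leib} to the two expressions for it gives
\begin{align*}
\pa_{jl}C^+_{ik}&=\sum_s e_{si}\,\pa_{jl}C_{sk}+\pa_{il}C_{jk}+\delta_{il}C_{jk}+\delta_{ik}C_{jl}\\
&=\sum_s(\pa_{jl}C_{is})e_{ks}+\pa_{jk}C_{il}+\delta_{jk}C_{il}+\delta_{ik}C_{jl}.
\end{align*}
The first line is symmetric in $k,l$ and the second in $i,j$. So $C^+$ is admissible. By Lemma \ref{tm}(a) and \eqref{leib},
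$$B_{m+1}C=\pa(\beta_mF)-B_m(C^++mC).$$
The lemma follows by induction on $m$, for all $C$ at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and of sufficiency in Theorem \ref{A}]
Under the hypothesis of either statement, the above results give central elements $\eta_m=t_m-c_m$. We claim that the $p$-monomials are central modulo $p$. For this we may assume that $pR=0$. The elements $e_{ij}^p-\delta_{ij}e_{ij}$ are central as before. The element $y_k^p$ commutes with the subalgebra $\U(\g\ltimes V)$, and the commutators $w_i=[y_k^p,x_i]$ lie in this subalgebra. Hence
$$0=[y_k^p,\eta_m]=\sum_i(yB_m)_iw_i\qquad(1\leq m\leq n).$$
If $w=(w_i)$ were nonzero, its leading term would be a nonzero vector over $R[X,y]$ killed by the matrix with rows $y\,\pa Q_m$. The determinant $\pm\Delta$ of this matrix is not a zero divisor, so $w=0$. The argument for $x_k^p$ is symmetric, and the claim follows.

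By Lemma \ref{witt}, the elements $\eta^\alpha$ and $rz^{p^{s-1}}\eta^\alpha$ of Theorem \ref{B} are central. They lift the homogeneous elements which span $\Z(H)$ by Theorem \ref{undef}. This proves \eqref{main}, and by induction on the filtration degree they span $\Z(H_c)$. The independence statements follow from those in $H$.
\end{proof}

We turn to Proposition \ref{key}. Using $\kappa$, we work in $P$. Put
$$R'=R[\zeta_1,\dots,\zeta_n][(\zeta_i-\zeta_j)^{-1}:i\neq j],\qquad \widehat P=R'[[Y_{ij}]],$$
and embed $P$ in $\widehat P$ by $X=\operatorname{diag}(\zeta)+Y$. Differential forms on $\widehat P$ are taken relative to $R'$. We introduce new coordinates $\ell_i$ and $\mu_{ij}$ $(i\neq j)$ by
$$X=(1+\mu)\operatorname{diag}(\la)(1+\mu)^{-1},\qquad \la_i=\zeta_i+\ell_i,\qquad \mu_{ii}=0.$$
These are coordinates because the linear part of the substitution is $Y_{ii}=\ell_i$, $Y_{ij}=(\zeta_j-\zeta_i)\mu_{ij}$. The differences $\la_i-\la_j$, $i\neq j$, are units. Let $\pi_{ij}=(1+\mu)I_{ij}(1+\mu)^{-1}$.

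\begin{lemma}\label{diag}
An invariant matrix $f$ over $P$ has the form $f=\sum f_i\pi_{ii}$ with $f_i\in\widehat P$, and $\tr(f\,dX)=\sum f_i\,d\la_i$. It is admissible if and only if the Euler--Poisson--Darboux equations hold:
\begin{equation}\label{epd}
(\la_i-\la_j)\frac{\pa f_i}{\pa\la_j}=f_i-f_j\qquad(i\neq j).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{inv}, $f$ commutes with each $\pi_{ii}$, which gives the first sentence. From $\pa X/\pa\la_j=\pi_{jj}$, and from \eqref{inv} with $B=\pi_{ij}$, we get
$$f'[\pi_{jj}]=\sum_i\frac{\pa f_i}{\pa\la_j}\pi_{ii},\qquad f'[\pi_{ij}]=\frac{f_i-f_j}{\la_i-\la_j}\pi_{ij}\quad(i\neq j).$$
Put $b(B,B')=\tr(B'f'[B])$. Condition \eqref{jac} says that $b(uv,u'v')$ is symmetric in the columns $u,u'$, and also in the rows $v,v'$. We may test this on the columns of $1+\mu$ and the rows of $(1+\mu)^{-1}$, where it becomes
$$b(\pi_{ij},\pi_{kl})=b(\pi_{kj},\pi_{il})=b(\pi_{il},\pi_{kj}).$$
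The only values which can be nonzero are $b(\pi_{jj},\pi_{ii})=\pa f_i/\pa\la_j$ and, for $i\neq j$, $b(\pi_{ij},\pi_{ji})=(f_i-f_j)/(\la_i-\la_j)$. So the condition is \eqref{epd}.
\end{proof}

We need two facts about exactness. Write a $1$-form in variables $w_1,\dots,w_N$ as
$$\nu=\sum_{\gamma\neq0}\ \sum_{j:\,\gamma_j>0}b_j(\gamma)\,w^\gamma\frac{dw_j}{w_j}.$$
It is closed when $\gamma_ib_j(\gamma)=\gamma_jb_i(\gamma)$ for all $\gamma$ and all $i,j$ in the support of $\gamma$. It is exact when each vector $b(\gamma)$ is a scalar multiple of $\gamma$. We call it \emph{exact along} a set $J$ of variables if it agrees with an exact form in the coefficients of $dw$ for all $w\in J$.

\begin{lemma}\label{descent}
A $1$-form on $P$ which becomes exact on $\widehat P$ is exact.
\end{lemma}
\begin{proof}
In the coordinates $Y_{ij}$, the vectors $b(\gamma)$ have entries in $R[\zeta]$. The class of $b(\gamma)$ modulo $R[\zeta]\gamma$ lies in a module $M[\zeta]$, where $M$ is an $R$-module. This class vanishes after inverting the $\zeta_i-\zeta_j$, and these act injectively on $M[\zeta]$. So the form is exact on $R[\zeta][Y]$. Now put $\zeta=0$.
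\end{proof}

\begin{lemma}\label{koszul}
Let $\nu$ be a closed $1$-form on $R'[[w_1,\dots,w_N]]$, and let $p$ be a prime such that $p\nu$ is exact. Then $\nu$ is exact in each of the following cases:

{\rm(a)} $\nu$ is exact along every set of at most two variables;

{\rm(b)} $\nu$ is exact along every single variable, and $R'$ has no element of additive order $p^2$.
\end{lemma}
\begin{proof}
Fix $\gamma$ and let $b=b(\gamma)$. As $pb\in R'\gamma$, it suffices to find an integer $M$ prime to $p$ with $Mb\in R'\gamma$. Choose $i$ for which the $p$-adic valuation of $\gamma_i$ is least. Subtracting a multiple of $\gamma$ from $b$, we may assume that $b_i=0$.

In case (a), choose $M$ prime to $p$ such that $\gamma_i$ divides every $M\gamma_j$. For each $j$ there is $s\in R'$ with $s\gamma_i=0$ and $s\gamma_j=b_j$. Thus $Mb=0$.

In case (b), closedness gives $\gamma_ib=0$, so we may assume that $p$ divides $\gamma_i$, and hence every $\gamma_j$. Write $b_j=s\gamma_j$. Then $\gamma_i\gamma_js=0$, so $s$ has finite order, and this order is not divisible by $p^2$. Therefore each $b_j$ has order prime to $p$.
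\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $f$ be an admissible matrix over $P$. By \eqref{jac} the form $\tr(f\,dX)$ is closed, and we must show that it is exact. Case (iv) is clear, so let $n\geq2$. With a new variable $z$, put
\begin{equation}\label{omega}
\omega(z)=\tr\bigl(f\adj(z-X)\,dX\bigr)=\sum_if_i\prod_{j\neq i}(z-\la_j)\,d\la_i .
\end{equation}
This is a polynomial in $z$ of degree less than $n$. Its coefficients are $1$-forms on $P$, and the coefficient of $z^{n-1}$ is $\tr(f\,dX)$. Since the latter form is closed, $\pa f_i/\pa\mu_{kl}=0$. Equation \eqref{epd} gives $\pa f_i/\pa\la_j=\pa f_j/\pa\la_i$, and then
$$\frac{\pa}{\pa\la_j}\bigl((z-\la_j)f_i\bigr)=\frac{\pa}{\pa\la_i}\bigl((z-\la_i)f_j\bigr)\qquad(i\neq j).$$
So all coefficients of $\omega(z)$ are closed. We will show that they are all exact.

Suppose not. By Euler's formula, the de Rham class of a closed polynomial $1$-form has finite order. After multiplying $f$ by an integer, we may assume that the class of $\omega(z)$ has prime order $p$.

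Let $J$ be a set of coordinates, chosen among the $\ell_i$ and $\mu_{kl}$. We claim that
\begin{equation}\label{claim}
\omega(z)\text{ is exact along }J\quad\text{if}\quad p\,(n-|J|)\geq n.
\end{equation}
Let $O_J$ be the ring of power series over $R'$ in the other coordinates. Let $M_J$ be the cokernel of the differential along $J$,
$$d_J:\widehat P\longrightarrow\bigoplus_{w\in J}\widehat P\,dw.$$
It is an $O_J$-module. Let $\theta(z)\in M_J[z]$ be the class of the part of $\omega(z)$ involving the $dw$, $w\in J$. Then $p\theta=0$.

Take an index $j$ with $\ell_j\notin J$. The operator $\pa/\pa\la_j$ acts on $M_J$, and it kills the coefficients of $\theta$ because $\omega(z)$ is closed. By \eqref{omega}, $\omega(\la_j)$ is a multiple of $d\la_j$, so $\theta(\la_j)=0$. Applying $\pa/\pa\la_j$ repeatedly to this identity, we find that all $z$-derivatives of $\theta$ vanish at $z=\la_j$. Since $p\theta=0$, it follows that $\theta$ is divisible by $(z-\la_j)^p$.

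There are at least $n-|J|$ such indices, and the polynomials $(z-\la_j)^p$ are pairwise comaximal in $O_J[z]$. So $\theta$ is divisible by a monic polynomial of degree at least $p(n-|J|)$. As $\deg\theta<n$, this proves \eqref{claim}.

If $n\geq4$, or if $n=3$ and $p$ is odd, then $p(n-2)\geq n$ and Lemma \ref{koszul}(a) applies. Otherwise $R$ has no element of order $p^2$ by hypothesis, and hence neither does $R'$. Since $p(n-1)\geq n$, Lemma \ref{koszul}(b) then applies. In both cases $\omega(z)$ is exact on $\widehat P$, and so on $P$ by Lemma \ref{descent}. This is a contradiction.
\end{proof}

\section{The exceptional cases}

We now prove necessity in Theorem \ref{A}. By Lemmas \ref{kappa}, \ref{pbw} and \ref{lift}, it suffices to find an admissible matrix over $P$ with no potential. In the resulting algebra $H_c$, already $t_1=\sum y_ix_i$ has no central lift.

If $n=1$ and a prime $p$ is not invertible in $R$, we take $f=a_{11}^{p-1}$.

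For $n=2,3$ we use the following construction. Let $\varphi_1\in\ZZ[\la_1,\dots,\la_n]$ be symmetric in $\la_2,\dots,\la_n$, and let $\varphi_i$ be obtained from it by exchanging $\la_1$ and $\la_i$. Write $\varphi_1$ as a polynomial in $\la_1$ and the elementary symmetric functions, substitute $X$ and the $Q_m$, and multiply by $r\in R$. This gives an invariant matrix $f$ with $f_i=r\varphi_i$. By Lemma \ref{diag} and symmetry, it is admissible if $r$ kills
$$\epsilon=(\la_1-\la_2)\frac{\pa\varphi_1}{\pa\la_2}-\varphi_1+\varphi_2.$$
If $f$ has a potential, then restriction to diagonal matrices shows that $r\sum\varphi_i\,d\la_i$ is exact on $R[\la_1,\dots,\la_n]$.

\medbreak

Let $n=2$, and let $r$ have order $p^2$. Put $N=p^2+p$ and
$$G=\la_1^N\la_2^p-\la_1^p\la_2^N,\qquad K=\frac{G}{\la_1-\la_2},\qquad \varphi_i=\frac{\pa(\la_iK)}{\pa\la_i}.$$
Here $K$ is a symmetric polynomial, and $\epsilon=\la_1\,\pa^2G/\pa\la_1\pa\la_2$ is divisible by $p^2$. So $f$ is admissible. We have
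$$\varphi_1\,d\la_1+\varphi_2\,d\la_2=\frac{\pa G}{\pa\la_1}\,d\la_1+d(\la_2K).$$
If $r(\pa G/\pa\la_1)\,d\la_1$ had a primitive, the coefficient $s$ of $\la_1^N\la_2^p$ in it would satisfy $Ns=Nr$ and $ps=0$. Then $pr=Nr=0$, which is false.

\medbreak

Let $n=3$, and let $r$ have order $4$. Put $\psi=\la_1^6+\la_2^6+\la_3^6$ and
$$\varphi_1=(2\la_1+\la_2+\la_3)\psi+2\la_1^5(\la_1-\la_2)(\la_1-\la_3).$$
Modulo $4$, both $\pa\varphi_1/\pa\la_2$ and $(\varphi_1-\varphi_2)/(\la_1-\la_2)$ are equal to
$$\psi+2\la_1^5(\la_1+\la_3)+2\la_2^5(\la_2+\la_3).$$
So $f$ is admissible. The coefficient of $\la_1^5\la_2^2$ in $\varphi_1$ is $0$, and that of $\la_1^6\la_2$ in $\varphi_2$ is $2$. Hence the coefficient $s$ of $\la_1^6\la_2^2$ in a primitive of $r\sum\varphi_i\,d\la_i$ would satisfy $6s=0$ and $2s=2r$. Then $2r=6r=0$, which is false. This completes the proof of Theorem \ref{A}.

\section{Fields of positive characteristic}

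Let $R=k$ be a field of characteristic $p$. We first list the algebras to which our results apply. Let $Z_p\subset\U\g$ be generated by the $e_{ij}^p-\delta_{ij}e_{ij}$, and let $h_d=\tr\Sym^dX\in P$. The following is a modular analog of \cite[Theorem 4.2]{EGG}.

\begin{prop}
For $n\geq2$, the admissible matrices over $\U\g$ form a free $Z_p$-module with basis $\kappa^{-1}(\pa h_d)$, $1\leq d\leq n(p-1)$.
\end{prop}
\begin{proof}
The operator $\rho(e_{ij}^p-\delta_{ij}e_{ij})$ is multiplication by $a_{ij}^p$. Indeed, the summands of $\rho(e_{ij})$ commute, $\pa_{jl}^p=0$, and $(ab)^p-ab=a^pb^p$ when $[b,a]=1$. So $\kappa$ turns the action of $Z_p$ into that of $k[a_{ij}^p]=\ker\pa$. Call $\Phi\in P^\g$ a \emph{solution} if $\pa\Phi$ satisfies \eqref{jac}. By Proposition \ref{key}, it suffices to show that $h_0,\dots,h_{n(p-1)}$ is a basis of the solutions over $k[a_{ij}^p]$. The $h_d$ are solutions, since the partial derivatives of $\prod_i(1-z\la_i)^{-1}$ satisfy \eqref{epd}.

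The ideal $\mathfrak a=(a_{ij}^p)$ is stable under $\g$ and the $\pa_{ij}$, so solutions make sense in $P/\mathfrak a$. A homogeneous solution $\Phi\in P/\mathfrak a$ of degree $d$ is determined by the constants $\pa_{i_1j_1}\cdots\pa_{i_dj_d}\Phi$. By \eqref{jac}, such a constant depends only on the multiplicity vectors $\alpha$ of $(i_1,\dots,i_d)$ and $\alpha'$ of $(j_1,\dots,j_d)$. Suppose that it is nonzero. Since $\pa_{ij}^p=0$, one of $\alpha,\alpha'$ has all entries less than $p$. Invariance under the $e_{ii}$ gives $\alpha\equiv\alpha'\pmod p$. Both vectors have sum $d$, so $\alpha=\alpha'$.

Denote the constant attached to $\alpha=\alpha'$ by $\phi(\alpha)$, and the unit vectors by $1_i$. Invariance under $e_{ij}$ gives
$$(\gamma_j+1)\phi(\gamma+1_i)=(\gamma_i+1)\phi(\gamma+1_j).$$
Hence $\phi(\alpha)/\alpha!$ is the same for all $\alpha$ of sum $d$ with entries less than $p$. So the space of solutions of degree $d$ in $P/\mathfrak a$ has dimension at most $1$, and is zero for $d>n(p-1)$. For $d\leq n(p-1)$ it is spanned by $h_d$, whose image is nonzero by restriction to diagonal matrices.

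Finally, $\mathfrak a^s/\mathfrak a^{s+1}$ is a direct sum of copies of $P/\mathfrak a$, indexed by the monomials of degree $s$ in the $a_{ij}^p$, compatibly with $\g$ and the $\pa_{ij}$. This gives the linear independence of the listed $h_d$. It also allows us to reduce any homogeneous solution to zero by subtracting combinations of them.
\end{proof}

Now let $k$ be algebraically closed. Every infinitesimal Cherednik algebra over $k$ is prime, Noetherian, Auslander-regular, Cohen--Macaulay and finite over its center; see the last proposition of \cite{T0}. For a finitely generated $k$-algebra with these properties we have the following results of Brown and Goodearl \cite[Proposition 3.1, Theorem 3.8]{BG}. The dimension of a simple module is at most the PI-degree, with equality exactly over the Azumaya locus. If the complement of the Azumaya locus has codimension at least $2$, then the Azumaya locus is the smooth locus of the center.

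\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that \eqref{main} holds; for $n\geq2$ this is automatic by Theorem \ref{A}. The domain $H_c$ has rank $p^{n^2+2n}$ over $Z_0$, and its center has rank $p^n$ by Theorem \ref{B}. So the PI-degree is $d=p^{n(n+1)/2}$.

By Lemma \ref{frob}(a), the leading term of a central element of $\U(\g\ltimes V)$ has zero differential. Hence the center of this domain is its $p$-center, over which it has rank $d^2$. So the reduced enveloping algebra $\U_\xi(\g\ltimes V)$ is isomorphic to $\Mat_d(k)$ for generic $\xi$. By the same lemma, every $\xi$ with $\Delta(\xi)\neq0$ has a dense coadjoint orbit. Thus $\U_\xi(\g\ltimes V)\cong\Mat_d(k)$ for all such $\xi$. The same holds for $\g\ltimes V^*$ and $\Delta^*$.

Identify the closed points of $\spec Z_0$ with $L^*$ by means of $p$-characters. We have shown that a simple $H_c$-module has dimension at least $d$ unless $\Delta=\Delta^*=0$ at its $p$-character. This locus has codimension $2$ by Lemma \ref{frob}(b), and $\Z(H_c)$ is finite over $Z_0$. So the smooth and Azumaya loci are equal. This proves (a).

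\medbreak

Let $n=1$, and drop the indices. Here $\pa F=F(h+1)-F(h)$. This operator is linear over $k[h^p-h]$, and it has a single Jordan block on the span of $1,h,\dots,h^{p-1}$. So $C$ has a potential if and only if $T=\pa^{p-1}C$ vanishes. By Section 3, this is equivalent to \eqref{main}, and in this case the two loci are equal by the argument above.

Let $T\neq0$. Put $u=yx$ and $A=k[h,u]$. Then $H_c$ is the direct sum of $A$ and the spaces $y^jA$, $Ax^j$ with $j>0$. For $a\in A$ we have $ay=y\sigma(a)$ and $xa=\sigma(a)x$, where $\sigma(h)=h+1$ and $\sigma(u)=u+C(h)$. Since $\sigma^p(h)=h$ and $\sigma^p(u)=u+T$, the automorphism $\sigma$ has order $p^2$. It follows that the PI-degree is $p^2$ and that $\Z(H_c)=A^\sigma[x^{p^2},y^{p^2}]$.

The invariants of $\sigma^p$ are $k[h,v]$, where $v=u^p-T^{p-1}u$. The sum of the $\FF_p$-translates of $\sigma(v)-v=C^p-T^{p-1}C$ is zero, so this polynomial equals $\pa F$ for some $F\in k[h]$. Thus $A^\sigma=k[h^p-h,v-F]$, and
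$$\Z(H_c)=k[h^p-h,\ v-F,\ x^{p^2},\ y^{p^2}].$$

If $T$ is a nonzero constant, then every $\sigma$-orbit of characters of $A$ has $p^2$ elements. So a simple module on which $x$ or $y$ is invertible has dimension at least $p^2$. The locus $x^{p^2}=y^{p^2}=0$ has codimension $2$, and therefore the smooth and Azumaya loci are equal.

Finally, let $T\in k[h^p-h]$ be nonconstant. We have $[x,y^p]=y^{p-1}T$ and $[x^p,y]=Tx^{p-1}$. So $x^p$, $y^p$ and $h^p-h$ act by scalars on a simple module $M$ killed by $T$, and $(\dim M)^2\leq p^3$. Hence no point with $T=0$ lies in the Azumaya locus. On the other hand,
$$\Z(H_c)[y^{-p^2}]=k[h^p-h,\ v-F,\ y^{\pm p^2}]$$
is smooth and has points with $T=0$. So the two loci differ.
\end{proof}

For example, $C=h^{p-1}$ gives $T=-1$, so \eqref{main} fails while the two loci are equal. For $C=h^{p-1}(h^p-h)$ both statements fail.

\end{document}
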